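\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=.3em,topsep=.4em,leftmargin=2em}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Fbar}{\overline{\mathbb F}_p}

\title{Integer tiles via root multiplicities in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Coven--Meyerowitz conditions (T1) and (T2) characterize the finite
sets that tile the integers. The necessity of (T2) was recently proved by
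Li, Wu, Hu, Wang, Wang and Zhu, and by Prajapati. We give a much shorter
proof. From a tiling of period $np^K$, with $p\nmid n$, we obtain tilings of
period $n$ in a single step, by counting the multiplicity of one root in
characteristic $p$. Condition (T2) follows by induction on the number of
primes.
\end{abstract}

\section{Introduction}

Let $A$ be a finite nonempty set of integers. We call $A$ an \emph{integer
tile} if $\Z$ is a disjoint union of translates $A+t$, $t\in T$, a
situation denoted by $A\oplus T=\Z$. The mask polynomial of a finite set
of nonnegative integers is
\[
 A(x)=\sum_{a\in A}x^a .
\]
An arbitrary finite set is first translated so that its least element is
$0$. Let $S_A$ be the set of prime powers $s>1$ for which the cyclotomic
polynomial $\Phi_s(x)$ divides $A(x)$; we abbreviate this divisibility to
$\Phi_s\mid A$. Coven and Meyerowitz~\cite{CM} introduced the conditions
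\begin{align*}
 \textup{(T1)}\quad &|A|=\prod_{s\in S_A}\Phi_s(1),\\
 \textup{(T2)}\quad &\Phi_{s_1\cdots s_m}\mid A
 \text{ whenever $s_1,\ldots,s_m\in S_A$ $(m\ge1)$ are pairwise coprime.}
\end{align*}

Extending Newman's work on sets of prime-power size~\cite{Newman}, they
showed that the two conditions imply tiling, that all tiles satisfy (T1),
and that (T2) holds for tiles whose size involves at most two primes.
\L{}aba and Londner obtained (T2) for tilings of period
$(p_1p_2p_3)^2$~\cite{LLodd,LLeven} and for certain periods with one large
prime factor~\cite{LLsplit}. Kiss, Londner, Matolcsi and
Somlai~\cite{KLMS} showed that the analogue of (T2) for nonnegative
functions is false. The general case was settled in two preprints of
September 2026, by Li, Wu, Hu, Wang, Wang and Zhu~\cite{Li} and by
Prajapati~\cite{Prajapati}. Our purpose is to give a simpler proof of their
theorem.

\begin{theorem}\label{thm:main}
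Let $A\subset\Z$ be finite and nonempty. Then $A$ is an integer tile if and
only if \textup{(T1)} and \textup{(T2)} hold.
\end{theorem}

The proofs in \cite{Li} and \cite{Prajapati} follow a common plan, which
lowers the period by one factor of $p$ at a time. Both factors of a cyclic
tiling are cut along the lowest base-$p$ digit. Irreducibility over
cyclotomic fields shows that the products of the pieces form
$0$--$1$ matrices of row type or column type, and a Frobenius argument
excludes one type. The pieces of one factor are then reassembled with
varying shifts, and the two factors are treated separately in the induction.

The main step here, Theorem~\ref{thm:slices}, removes the whole power
$q=p^K$ from the period and treats the two factors alike. We multiply each
mask by those of $\Phi_p,\ldots,\Phi_q$ that it lacks, written in a second
variable. In characteristic $p$ the product of the two resulting polynomials
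has a root of multiplicity at least $2q-1$, so one of them has that root
with multiplicity at least $q$. This observation replaces all the steps just
listed. Theorem~\ref{thm:slices} and the induction in
Proposition~\ref{prop:T2} together take about a page. We also reprove the
classical facts from \cite{Newman,CM} that are needed, so that the paper
assumes nothing about tilings. Section~\ref{sec:example} carries out the
reduction for a tiling of period $72$.

Several ingredients come from earlier work. Passing to smaller tilings
with a common complement, and reading off prime-power divisors from that
complement, goes back to \cite[Lemma~2.5]{CM}. It is also the strategy of
\cite{Li,Prajapati}, which were our starting point and which likewise use
that $x^n-1$ is square-free modulo $p$. A related, conditional reduction is
the slab reduction of \cite[Theorem~6.5]{LLmethods}. Our digit sets are the
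one-prime case of the standard complements in \cite{CM,LLmethods}. Turning a
congruence modulo $p$ into a tiling by counting is the device used in
\cite[Lemma~3.1]{CM} to prove Tijdeman's dilation theorem~\cite{Tijdeman}.
When one factor has size prime to $p$, Theorem~\ref{thm:slices} follows
from Tijdeman's theorem; this case suffices for square-free periods
(see \cite{Tao} and the comments there). To our knowledge, the multiplicity
argument and the one-step reduction for arbitrary tilings are new.

As noted in \cite{Li,Prajapati}, Theorem~\ref{thm:main} and a theorem of
\L{}aba~\cite{Laba} together show that finite integer tiles are spectral.

\section{Cyclic tilings and preliminaries}

The material in this section is classical.

\subsection{Passing to a cyclic group}

Put $H_m(x)=1+x+\cdots+x^{m-1}$. Since $xH_m\equiv H_m$ modulo $x^m-1$,
over any commutative ring we have
\begin{equation}\label{eq:equal}
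 H_m\mid F\quad\Longrightarrow\quad
 F\equiv cH_m\pmod{x^m-1}\quad\text{for some constant }c.
\end{equation}

For finite sets $A,B$ of nonnegative integers, we write $A\oplus B=\Z_M$
if each residue class modulo $M$ contains $a+b$ for exactly one pair
$(a,b)\in A\times B$. The sets themselves are not reduced modulo $M$, so
their masks do not depend on the modulus. The condition says that
$A(x)B(x)\equiv H_M(x)$ modulo $x^M-1$. By~\eqref{eq:equal}, it is
equivalent to
\begin{equation}\label{eq:tiling}
 H_M(x)\mid A(x)B(x)\ \text{ in }\Z[x]
 \qquad\text{and}\qquad A(1)B(1)=M.
\end{equation}

\begin{lemma}[Periodicity; see {\cite{Newman} and \cite[Lemma~1.2]{CM}}]
\label{lem:period}
A finite set $A$ with $\min A=0$ is an integer tile if and only if
$A\oplus B=\Z_M$ for some $B$ and $M$.
\end{lemma}
\begin{proof}
If $A\oplus B=\Z_M$, then $A\oplus(B+M\Z)=\Z$. Conversely, let
$A\oplus T=\Z$ and $L=\max A$. The relations
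$\sum_{a\in A}\mathbf 1_T(z-a)=1$, $z\in\Z$, show that a block of $L+1$
consecutive values of $\mathbf 1_T$ determines both the next value and the
preceding one. Some block occurs at two positions, say at distance $M\ge1$.
Hence $T+M=T$, and we may take $B=T\cap[0,M)$.
\end{proof}

\subsection{Prime-power factors and digit sets}

Recall that cyclotomic polynomials are monic and irreducible over $\Q$,
and that for a prime $p$ and $j\ge1$,
\begin{equation}\label{eq:phi}
 \Phi_{p^j}(x)=\sum_{i=0}^{p-1}x^{ip^{j-1}},\qquad \Phi_{p^j}(1)=p.
\end{equation}

\begin{lemma}[Prime-power factors; see {\cite[Lemma~2.1]{CM}}]
\label{lem:digits}
Let $A\oplus B=\Z_M$.
\begin{enumerate}
 \item Let $p$ be prime, and write $M=nq$ with $q=p^K$, $K\ge0$ and
 $p\nmid n$. There are sets $U,V\subset\{0,\ldots,q-1\}$ such that, in
 $\Z[x]$,
 \[
  U(x)V(x)=H_q(x),\qquad U(x)\mid A(x),\qquad V(x)\mid B(x).
 \]
 \item If $s\in S_A$, then $s\mid M$ and $\Phi_s\nmid B$. Moreover, $A$
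 satisfies \textup{(T1)}.
\end{enumerate}
\end{lemma}
\begin{proof}
The polynomial $H_q=\Phi_p\Phi_{p^2}\cdots\Phi_{p^K}$ divides $H_M$, and
hence $A(x)B(x)$. Let $U(x)$ be the product of those of its $K$ factors that
divide $A(x)$. Let $V(x)$ be the product of the others, all of which divide
$B(x)$. By~\eqref{eq:phi}, each product is the mask of a set, namely the
integers in $[0,q)$ whose base-$p$ digits vanish outside certain positions.
This proves~(i).

Write $A(x)=U(x)F(x)$ and $B(x)=V(x)G(x)$. Then $F(1)G(1)=M/q=n$ is prime
to $p$, so no $\Phi_{p^j}$ with $j\ge1$ divides $F$ or $G$. Thus
$p^j\in S_A$ exactly when $\Phi_{p^j}$ is a factor of $U(x)$, and in that
case $p^j\mid M$ and $\Phi_{p^j}\nmid B$. Also
$\prod_{p^j\in S_A}\Phi_{p^j}(1)=U(1)$ is the largest power of $p$ dividing
$|A|$. Letting $p$ run over all primes gives~(ii).
\end{proof}

\section{Digit slices and their complements}\label{sec:slices}

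Let $A\oplus B=\Z_M$, and let $p,q,n,U,V$ be as in
Lemma~\ref{lem:digits}(i). For $0\le k,l<q$, define the \emph{slices}
\[
 A_k=A\cap(k-V+q\Z),\qquad B_l=B\cap(l-U+q\Z).
\]
Different slices may overlap. For given $a\in A$ and $k$, the congruence
$a+v\equiv k\pmod q$ has one solution $v\in V$ if $a\in A_k$, and none
otherwise. The same holds for $B$ and $U$. Therefore, in $\Z[x,t]$,
\begin{equation}\label{eq:slices}
 A(xt)V(t)\equiv\sum_{k=0}^{q-1}A_k(x)t^k,\qquad
 B(xt)U(t)\equiv\sum_{l=0}^{q-1}B_l(x)t^l\pmod{t^q-1}.
\end{equation}

\begin{theorem}\label{thm:slices}
For all $k$ and $l$, we have $A_k\oplus B_l=\Z_n$.
\end{theorem}
\begin{proof}
We first compute the sizes. The polynomial $A(t)V(t)$ is divisible by
$U(t)V(t)=H_q(t)$. By~\eqref{eq:equal} and~\eqref{eq:slices} with $x=1$,
all the $A_k$ have the same size, which must be $|A||V|/q$. Likewise
$|B_l|=|B||U|/q$. Since $|A||B|=nq$ and $|U||V|=q$,
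\begin{equation}\label{eq:size}
 |A_k||B_l|=n.
\end{equation}

Next we work over an algebraic closure $\Fbar$ of the field with $p$
elements, where $t^q-1=(t-1)^q$. Let $\xi\in\Fbar$ satisfy $\xi^n=1$ and
$\xi\ne1$. In the identity
\[
 (\xi t-1)H_M(\xi t)=t^M-1=(t^n-1)^q,
\]
the factor $\xi t-1$ does not vanish at $t=1$. Hence $(t-1)^q$ divides
$H_M(\xi t)$, and by~\eqref{eq:tiling} it divides $A(\xi t)B(\xi t)$. Also
$U(t)V(t)=H_q(t)=(t-1)^{q-1}$. Consequently
\begin{equation}\label{eq:key}
 (t-1)^{2q-1}\ \Big|\
 \bigl(A(\xi t)V(t)\bigr)\cdot\bigl(B(\xi t)U(t)\bigr)
 \qquad\text{in }\Fbar[t].
\end{equation}
One of the two bracketed polynomials is therefore divisible by
$(t-1)^q=t^q-1$. By~\eqref{eq:slices}, either $A_k(\xi)=0$ for all $k$, or
$B_l(\xi)=0$ for all $l$.

Now fix $k$ and $l$. We have shown that $A_k(x)B_l(x)$ vanishes at every
$n$th root of unity $\xi\ne1$ in $\Fbar$. As $p\nmid n$, there are $n-1$
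such roots, so $H_n(x)\mid A_k(x)B_l(x)$ in $\Fbar[x]$. For $0\le h<n$, let
$r_h$ be the number of pairs $(a,b)\in A_k\times B_l$ with
$a+b\equiv h\pmod n$. By~\eqref{eq:equal}, the $r_h$ are all congruent
modulo $p$. By~\eqref{eq:size}, their sum is $n$. If one of them were zero,
then $p$ would divide all of them, and hence $n$. So they are $n$ positive
integers with sum $n$, and each equals $1$.
\end{proof}

\section{Induction and the main theorem}

\begin{proposition}\label{prop:T2}
Let $A\oplus B=\Z_M$, and let $s_1,\ldots,s_m\in S_A$ be pairwise coprime,
with $m\ge1$. Then $\Phi_{s_1\cdots s_m}\mid A$.
\end{proposition}
\begin{proof}
We use induction on $m$, for all $A$, $B$ and $M$ at once. The case $m=1$
is the definition of $S_A$. Let $m\ge2$, and form the slices of
Section~\ref{sec:slices} for the prime $p$ dividing $s_1$. By
Lemma~\ref{lem:digits}(ii), $s_1$ divides $q$, the numbers
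$s_2,\ldots,s_m$ divide $n$, and no $\Phi_{s_i}$ divides $B$.

Fix $i\ge2$. Setting $t=1$ in~\eqref{eq:slices} gives
$|U|B(x)=\sum_lB_l(x)$, so $\Phi_{s_i}\nmid B_l$ for some $l$. For this $l$
and every $k$, Theorem~\ref{thm:slices} gives
$\Phi_{s_i}\mid H_n\mid A_kB_l$ in $\Z[x]$, and so $\Phi_{s_i}\mid A_k$.
Thus $s_2,\ldots,s_m\in S_{A_k}$. The induction hypothesis, applied to
$A_k\oplus B_0=\Z_n$, shows that $\Phi_{s_2\cdots s_m}\mid A_k$ for
every~$k$.

Take roots of unity $\lambda,\omega\in\C$ of orders $s_1$ and
$s_2\cdots s_m$ respectively. Since $\lambda^q=1$,
equation~\eqref{eq:slices} gives
\[
 A(\omega\lambda)V(\lambda)=\sum_kA_k(\omega)\lambda^k=0.
\]
Here $V(\lambda)\ne0$, because $V(x)\mid B(x)$ and $B(\lambda)\ne0$. Hence
$A(x)$ vanishes at $\omega\lambda$, which has order $s_1\cdots s_m$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
We may assume that $\min A=0$. If $A$ is a tile, then $A\oplus B=\Z_M$ for
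some $B$ and $M$ by Lemma~\ref{lem:period}. Lemma~\ref{lem:digits}(ii)
gives (T1), and Proposition~\ref{prop:T2} gives (T2).

For the converse we repeat the construction of \cite[Theorem~A]{CM}.
Assume (T1) and (T2), and let $M$ be the least common multiple of $S_A$,
with $M=1$ if $S_A$ is empty. For a prime power $s>1$ dividing $M$, let
$n_s$ be the largest divisor of $M$ prime to $s$. Put
\[
 B(x)=\prod_s\Phi_s(x^{n_s}),
\]
the product being over those $s$ that are not in $S_A$. By (T1),
$A(1)B(1)=M$. Let $\zeta\ne1$ be a complex $M$th root of unity, and write
its order as a product $s_1\cdots s_m$ of pairwise coprime prime powers. If
every $s_i$ lies in $S_A$, then $A(\zeta)=0$ by (T2). If some $s=s_i$ does
not, then $\zeta^{n_s}$ has order $s$, and $B(\zeta)=0$. Thus
$H_M(x)\mid A(x)B(x)$, and~\eqref{eq:equal} gives $A(x)B(x)\equiv H_M(x)$
modulo $x^M-1$. The coefficients of $B(x)$ are nonnegative integers, and
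this congruence prevents any of them from exceeding $1$. So $B(x)$ is the
mask of a set $B$ with $A\oplus B=\Z_M$, and $A$ is a tile by
Lemma~\ref{lem:period}.
\end{proof}

\section{An example of period 72}\label{sec:example}

For comparison with \cite[Section~6]{Li}, we use the same tiling
$A\oplus B=\Z_{72}$, which is taken there from~\cite{CM}:
\[
 A=\{0,1,5,6,12,25,29,36,42,48,49,53\},\qquad
 B=\{0,8,16,18,26,34\}.
\]
Here $S_A=\{2,8,9\}$ and $S_B=\{3,4\}$. Take $p=3$, so that $q=9$ and $n=8$.
Then $U(x)=\Phi_9(x)$ and $V(x)=\Phi_3(x)$, that is, $U=\{0,3,6\}$ and
$V=\{0,1,2\}$.

The slice $B_l$ consists of the elements of $B$ congruent to $l$ modulo $3$.
It is one of $\{0,18\}$, $\{16,34\}$ and $\{8,26\}$, each of which reduces
to $\{0,2\}$ modulo $8$. The slice $A_k$ consists of the elements of $A$
congruent to $k$, $k-1$ or $k-2$ modulo $9$:

\begin{center}
\small
\begin{tabular}{cll@{\qquad}cll}
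\toprule
$k$ & $A_k$ & modulo $8$ & $k$ & $A_k$ & modulo $8$\\
\midrule
$0$ & $\{0,25,36,53\}$  & $\{0,1,4,5\}$ & $5$ & $\{5,12,48,49\}$ & $\{0,1,4,5\}$\\
$1$ & $\{0,1,36,53\}$   & $\{0,1,4,5\}$ & $6$ & $\{5,6,42,49\}$  & $\{1,2,5,6\}$\\
$2$ & $\{0,1,29,36\}$   & $\{0,1,4,5\}$ & $7$ & $\{5,6,25,42\}$  & $\{1,2,5,6\}$\\
$3$ & $\{1,12,29,48\}$  & $\{0,1,4,5\}$ & $8$ & $\{6,25,42,53\}$ & $\{1,2,5,6\}$\\
$4$ & $\{12,29,48,49\}$ & $\{0,1,4,5\}$ & & &\\
\bottomrule
\end{tabular}
\end{center}

Both $\{0,1,4,5\}$ and $\{1,2,5,6\}$ are complements of $\{0,2\}$ in
$\Z_8$, in agreement with Theorem~\ref{thm:slices}. Their masks are
$\Phi_2(x)\Phi_8(x)$ and $x\Phi_2(x)\Phi_8(x)$, so every $A_k(x)$ vanishes
at the roots of unity of orders $2$ and $8$. Evaluating~\eqref{eq:slices}
at such an $x$, with $t$ of order $9$, gives $\Phi_{18}\mid A$ and
$\Phi_{72}\mid A$. These are the two divisibilities that (T2) requires
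beyond those defining $S_A$.

\end{document}
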